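\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bs{\setminus}
\def\la{\langle}
\def\ra{\rangle}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{rem}[equation]{Remark}
\begin{document}

\begin{center}\Large\textbf{Almgren-minimality of unions of two planes in $\R^4$\\ under an explicit angle condition}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\centerline{\large\textbf{Abstract.}}

\bigskip

We prove that the union of two planes in $\R^4$ with characteristic angles $\a_1\le\a_2$ is Almgren-minimal as soon as $\sqrt2\cos\a_1+\cos\a_2\le1$, and in particular as soon as $\a_1+\a_2\ge\frac{3\pi}4$. Minimality was previously known only in an unspecified neighborhood of the orthogonal position, and it fails when $\a_1+\a_2<\frac{2\pi}3$. We also show that the minimality of two transversal planes is preserved when their angles increase, which answers the two-dimensional case of a question of Liang for pairs of planes, and we give an explicit condition for unions of any number of planes. The proofs rest on oblique projections counted modulo 2 and on the concavity of area with respect to the ambient metric. They use no existence or regularity theory.

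\section{Introduction and preliminaries}

\subsection{Introduction}

Almgren's minimal sets \cite{Al76} are a model for soap films in Plateau's problem. A closed set is minimal if no compactly supported Lipschitz deformation lowers its Hausdorff measure. The deformation need not be injective, and when it glues two sheets together, their common part is counted once. This is the main obstacle to proving that a given set is minimal.

The singularities of 2-dimensional minimal sets are modelled on minimal cones, by the theorems of J.~Taylor \cite{Ta} in $\R^3$ and of G.~David \cite{Da09,Da10} in $\R^n$. In $\R^3$ the only such cones are the planes and the $\mathbb Y$ and $\mathbb T$ sets. In $\R^4$ there is no classification, and the first new candidates are the unions of two planes. Up to isometry such a union is determined by its characteristic angles $0\le\a_1\le\a_2\le\frac\pi2$.

F.~Morgan \cite{Mo93} conjectured an angle criterion, which for two transversal planes in $\R^4$ says that the union is minimal exactly when $\a_1+\a_2\ge\frac{2\pi}3$. G.~Lawlor \cite{La94} proved that this condition is necessary. In the other direction, X.~Liang \cite{Li1} proved that there is a $\theta<\frac\pi2$ such that the union is minimal when $\a_1\ge\theta$. She later extended this to several planes of any dimension and to topological minimality \cite{Li2}, and to almost orthogonal unions of more general cones \cite{Li4}. The proof in \cite{Li1} goes by compactness and contradiction, and gives no value for $\theta$. To our knowledge, no specific non-orthogonal pair of transversal planes in $\R^4$ was known to be minimal. Our main result is the following.

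\begin{thm}[minimality under an explicit angle condition]\label{main}
Let $P^1,P^2$ be two planes in $\R^4$ whose characteristic angles $\a_1\le\a_2$ satisfy
\be\label{cond}\sqrt2\cos\a_1+\cos\a_2\le1.\ee
Then $P^1\cup P^2$ is a minimal cone. Condition \eqref{cond} holds in particular if
\be\label{cond2}\a_1+\a_2\ge\frac{3\pi}4\qquad\mbox{or}\qquad\a_1\ge\arccos(\sqrt2-1)\approx65.53^\circ.\ee

More precisely, assume \eqref{cond}, let $D^i$ be the closed unit disc of $P^i$, and let $\varphi_i:D^i\to\R^4$ be Lipschitz maps equal to the identity on the circles $\partial D^i$. Then $F=\varphi_1(D^1)\cup\varphi_2(D^2)$ satisfies $H^2(F)\ge2\pi$, with equality only if $F=D^1\cup D^2$ up to an $H^2$-null set.
\end{thm}

In Section 9 of \cite{Li2}, Liang asks whether a minimal union of planes remains minimal when the characteristic angles increase. For two transversal 2-planes the answer is yes, in a stronger form.

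\begin{thm}[monotonicity in the angles]\label{mono}
Suppose that the union of two planes in $\R^4$ with characteristic angles $0<\a_1\le\a_2$ is minimal. Then so is the union of two planes with characteristic angles $\beta_1\le\beta_2$, provided that
\be\label{major}\cos\beta_1\le\cos\a_1\quad\mbox{and}\quad\cos\beta_1+\cos\beta_2\le\cos\a_1+\cos\a_2.\ee
In particular this is the case if $\beta_1\ge\a_1$ and $\beta_2\ge\a_2$.
\end{thm}

For several planes we get a condition whose constants do not depend on the number of planes.

\begin{thm}[minimality of the union of $m$ planes]\label{many}
Let $P^1,\dots,P^m$ be 2-planes in $\R^n$ such that
\be\label{riesz}\frac34\sum_i|v_i|^2\le\Big|\sum_iv_i\Big|^2\le\frac65\sum_i|v_i|^2\quad\mbox{for all }v_1\in P^1,\dots,v_m\in P^m.\ee
Then $\bigcup_iP^i$ is a minimal cone. Condition \eqref{riesz} holds if $\sum_{j\ne i}\cos\a_1^{ij}\le\frac15$ for each $i$, where $\a_1^{ij}$ is the smaller characteristic angle between $P^i$ and $P^j$.
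\end{thm}

\begin{rem}
1) We do not prove all of Morgan's conjecture. Theorems \ref{main} and \ref{mono}, with Lawlor's theorem, show that there is a single critical angle on the diagonal $\a_1=\a_2>0$, and that it lies between $60^\circ$ and $65.54^\circ$. On the edge $\a_2=\frac\pi2$, the critical value of $\a_1$ lies between $30^\circ$ and $45^\circ$. The conjecture predicts the lower value in both cases.

2) This article is only about 2-dimensional planes and Almgren's notion of minimality. It says nothing about the higher dimensional or topological statements of \cite{Li2}.
\end{rem}

Let us describe the proof of Theorem \ref{main}. Inside a competitor we keep the sets $T_1,T_2$ of points that are covered an odd number of times by the first and by the second disc. Each $T_i$ spans one boundary circle modulo 2, and the symmetric difference $T_1\triangle T_2$ spans both. A projection along $P^2$ sends the second circle to a point, so the image of $T_1\triangle T_2$ must cover the image of $D^1$. This gives a lower bound which puts no weight on the glued part $T_1\cap T_2$.

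This projection is oblique, so its Jacobian exceeds 1 on some planes near $P^1$. We compensate with projections of $T_1$ that are tilted the opposite way, and we do the same with the roles of the planes exchanged. Minimality then follows from finitely many inequalities between lengths of vectors in $\R^3$, which we check for just two pairs of angles. All the other pairs are reached by convexity: if we fix the planes and the competitor and vary the scalar product, the area of the competitor is concave, while that of the two discs is constant.

Several of these ideas have a history. Giving each sheet its own form, and bounding the combinations that appear where sheets meet, is the method of paired calibrations of Lawlor and Morgan \cite{LM94} and Brakke \cite{Br91}. Sums of projections replace calibrations for unoriented surfaces in Morgan's papers \cite{Mo84,Mo87}. Liang combined projections with a decomposition of the competitor modulo 2 in her work on $Y\times Y$ \cite{Li3}. The closest argument is that of Huang, Liang and Zhang \cite{HLZ}, who treat orthogonal products of simplex cones by projecting all nonzero $\Z_2$-combinations of the basic chains; $T_1\triangle T_2$ is such a combination. What we add is the use of oblique projections whose tilts cancel, and the convexity argument.

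The article is organized as follows. Section 2 proves the projection inequalities. Section 3 turns them into a numerical criterion and applies it to two pairs of angles. Section 4 contains the convexity argument and the proof of Theorem \ref{mono}. Theorems \ref{main} and \ref{many} are proved in Section 5.

\subsection{Preliminaries}

\noindent$\bullet$ A plane is a 2-dimensional linear subspace. For a plane $P^i$, we write $D^i$ for its closed unit disc and $p^i$ for the orthogonal projection onto it.

\noindent$\bullet$ $H^2$ is the 2-dimensional Hausdorff measure, and $\sharp$ denotes cardinality.

\noindent$\bullet$ A rectifiable set is an $H^2$-measurable, countably 2-rectifiable set $S$ with $H^2(S)<\infty$. It has an approximate tangent plane $T_xS$ almost everywhere, and two such sets have the same tangent plane almost everywhere on their intersection.

\noindent$\bullet$ For a linear map $f$ from $\R^n$ to $\R^2$ (or to a plane), $Jf(Q)$ is the absolute value of the Jacobian of $f$ on the plane $Q$. We write $\int_SJf$ for $\int_SJf(T_xS)\,dH^2(x)$. The area formula (\cite{Fe}, 3.2.20) says that for $S$ rectifiable,
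\be\label{area}\int_SJf=\int\sharp\big(S\cap f^{-1}(z)\big)\,dz.\ee
In particular almost every fiber of $f$ meets $S$ in a finite set.

\noindent$\bullet$ Two planes in $\R^4$ have characteristic angles $0\le\a_1\le\a_2\le\frac\pi2$ if, for some orthonormal basis $\{e_j\}$ of $\R^4$, they are spanned by
\be\label{basis}\cos\tfrac{\a_1}2\,e_1\pm\sin\tfrac{\a_1}2\,e_3\quad\mbox{and}\quad\cos\tfrac{\a_2}2\,e_2\pm\sin\tfrac{\a_2}2\,e_4,\ee
with the upper signs for $P^1$ and the lower signs for $P^2$. They are transversal if $\a_1>0$.

\begin{defn}[minimal set]\label{defmin}
A deformation is a Lipschitz map $\varphi:\R^n\to\R^n$ equal to the identity outside a compact set. A closed set $E\subset\R^n$ of locally finite $H^2$ measure is (Almgren) minimal if, for every deformation $\varphi$,
\be\label{min}H^2(E\bs\varphi(E))\le H^2(\varphi(E)\bs E).\ee
\end{defn}

This is the definition of \cite{Li1} for the domain $\R^n$, where the homotopy from the identity to $\varphi$ can be taken linear.

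Suppose that $E$ is a union of planes $P^1,\dots,P^m$ that meet pairwise only at $0$. After a dilation, the compact set above and its image by $\varphi$ lie in the open unit ball. Hence $E$ is minimal if
\be\label{discs}H^2\Big(\bigcup_i\varphi_i(D^i)\Big)\ge m\pi\ee
for all Lipschitz maps $\varphi_i:D^i\to\R^n$ equal to the identity on $\partial D^i$.

\section{Projections counted modulo 2}

We first isolate the only property of deformations that we shall use.

\begin{defn}[spanning set]
Let $D$ be the closed unit disc of a plane $P\subset\R^n$. A rectifiable set $T$ spans $D$ if for every linear map $f:\R^n\to\R^2$ and almost every $z\in\R^2$, the number $\sharp(T\cap f^{-1}(z))$ is odd when $z\in f(D)$, and even when $z\notin f(D)$.
\end{defn}

\begin{lem}\label{span}
If $\varphi:D\to\R^n$ is Lipschitz and equal to the identity on $\partial D$, then $\varphi(D)$ contains a set that spans $D$.
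\end{lem}

\begin{proof}
The function $N(x)=\sharp\varphi^{-1}(x)$ is $H^2$-measurable (\cite{Fe}, 3.2.3). So the set $T$ where $N$ is finite and odd is a rectifiable subset of $\varphi(D)$.

Let $f$ be linear and set $g=f\circ\varphi$. Let $Z$ consist of $\partial D$ and of the interior points of $D$ where $g$ is not differentiable or $\det Dg=0$. By Rademacher's theorem and the area formula, almost every $z$ lies outside $g(Z)$ and has a finite preimage by $g$. For such a $z$, the Brouwer degree of $g$ at $z$ is the sum of the signs of $\det Dg$ over $g^{-1}(z)$. Hence
\be\deg(g,z)\equiv\sharp g^{-1}(z)=\sum_{x\in f^{-1}(z)}N(x)\equiv\sharp(T\cap f^{-1}(z))\pmod 2.\ee
Since $g=f$ on $\partial D$, we have $\deg(g,z)=\deg(f|_D,z)$. This is $0$ if $z\notin f(D)$. It is $\pm1$ if $z\in f(D)$ and $f|_P$ is invertible. If $f|_P$ is not invertible, then $f(D)$ is a null set. So $T$ spans $D$.
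\end{proof}

Let $T_1,\dots,T_m$ span $D^1,\dots,D^m$ respectively. Throughout the article we use the partition of $\bigcup_iT_i$ into the sets
\be\label{W}W_i=T_i\bs\bigcup_{j\ne i}T_j\quad(1\le i\le m),\qquad W_0=\bigcup_{i\ne j}(T_i\cap T_j).\ee

\begin{lem}\label{proj}
Let $f:\R^n\to\R^2$ be linear, and let $1\le j\le m$. Then
\be\label{p1}\int_{T_j}Jf\ge\pi Jf(P^j).\ee
If $f$ vanishes on $P^l$ for all $l\ne j$, then also
\be\label{p2}\int_{W_1\cup\dots\cup W_m}Jf+\frac12\int_{W_0}Jf\ge\pi Jf(P^j),\ee
and if in addition $m=2$, then
\be\label{p3}\int_{W_1\cup W_2}Jf\ge\pi Jf(P^j).\ee
\end{lem}

\begin{proof}
The set $f(D^j)$ has area $\pi Jf(P^j)$, and almost every fiber above it meets $T_j$. So \eqref{p1} follows from \eqref{area}.

Now suppose that $f(D^l)=\{0\}$ for $l\ne j$. Then almost every fiber above $f(D^j)$ contains an odd number of points of $T_j$, and an even number of points of each other $T_l$. If such a fiber contains only one point of $\bigcup_iT_i$, this point lies in $W_j$. So the fiber contains either a point of $W_1\cup\dots\cup W_m$, or at least two points of $W_0$. With \eqref{area} this gives \eqref{p2}. If $m=2$, the fiber contains an odd number of points of $T_1\triangle T_2=W_1\cup W_2$, which gives \eqref{p3}.
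\end{proof}

\section{Weighted sums of projections for two planes}

In this section and the next, $n=4$ and $m=2$. We fix the constant
\[w=0.9993.\]
The fact that $w<1$ is used only for the case of equality in Theorem \ref{main}.

\begin{defn}[good pair]
A pair of angles $0<\a_1\le\a_2\le\frac\pi2$ is good if, for two planes with these characteristic angles and all sets $T_1,T_2$ that span $D^1,D^2$,
\be\label{good}H^2(W_1)+H^2(W_2)+wH^2(W_0)\ge2\pi.\ee
\end{defn}

\subsection{A criterion in terms of 2-vectors}

We use the classical splitting of $\wedge_2\R^4$ into its self-dual and anti-self-dual parts. For $\omega=\sum_{i<j}\omega_{ij}e_i\wedge e_j$, set
\be\omega^\pm=\tfrac12(\omega_{12}\pm\omega_{34},\ \omega_{14}\pm\omega_{23},\ \omega_{13}\mp\omega_{24})\in\R^3.\ee
The map $\omega\mapsto(\omega^+,\omega^-)$ is a linear isomorphism, and
\be\la\omega,\zeta\ra=2(\omega^+\cdot\zeta^++\omega^-\cdot\zeta^-),\qquad|\omega^+|^2-|\omega^-|^2=\omega_{12}\omega_{34}-\omega_{13}\omega_{24}+\omega_{14}\omega_{23}.\ee
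By the Pl\"ucker relation, $\omega$ is simple if and only if $|\omega^+|=|\omega^-|$. A unit simple 2-vector $\xi$ therefore has $|\xi^\pm|=\frac12$, and for every $\omega$,
\be\label{comass}|\la\omega,\xi\ra|\le\|\omega\|:=|\omega^+|+|\omega^-|.\ee
The Hodge star keeps $\omega^+$ and changes the sign of $\omega^-$.

If $\omega=y\wedge y'$ is simple, the linear map $f_\omega(x)=(y\cdot x,y'\cdot x)$ satisfies
\be\label{jac}Jf_\omega(Q)=|\la\omega,\xi\ra|\ee
whenever $\xi$ is a unit simple 2-vector that represents $Q$.

Now let $P^1,P^2$ be as in \eqref{basis}, and set
\[a=\frac{\a_2-\a_1}2,\qquad b=\frac{\a_1+\a_2}2.\]
The exterior products $\xi_1,\xi_2$ of the bases \eqref{basis} are given by
\be\label{xi}\xi_i^+=\tfrac12(\cos a,\pm\sin a,0),\qquad\xi_i^-=\tfrac12(\cos b,\pm\sin b,0),\ee
with the upper signs for $i=1$. The unit simple 2-vector $\nu_i=*\xi_i$ represents $(P^i)^\perp$, so $f_{\nu_i}$ vanishes on $P^i$. We have
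\be\label{s}\la\nu_i,\xi_i\ra=0,\qquad\la\nu_2,\xi_1\ra=\la\nu_1,\xi_2\ra=s:=\sin\a_1\sin\a_2.\ee

Our criterion has two parameters, a weight $c\ge0$ and a number $\lambda\in\R$. Given these, set $\mu_\pm=\lambda\pm c$ and
\be\begin{split}
u=(u_1,u_2)&=\big((1+\mu_-)\cos a,\ (1+\mu_+)\sin a\big),\\
v=(v_1,v_2)&=\big((1-\mu_-)\cos b,\ (1-\mu_+)\sin b\big),\\
X(\mu)&=(1+\mu)^2+4c^2-4c(1+\mu)\cos2a,\\
Y(\mu)&=(1-\mu)^2+4c^2+4c(1-\mu)\cos2b.
\end{split}\ee

\begin{pro}\label{crit}
Suppose that $|\mu_\pm|\le1$ and $|u|\le|v|$, and set $\rho=\frac12\sqrt{|v|^2-|u|^2}$. Suppose also that
\be\label{c1}\sqrt{X(\mu)}+\sqrt{Y(\mu)}\le2\quad\mbox{for }\mu=\mu_+\mbox{ and }\mu=\mu_-,\ee
\be\label{c2}\sqrt{\rho^2+c^2\cos^2a}+c\cos b\le1,\qquad\sqrt{\rho^2+c^2\sin^2a}+c\sin b\le1,\ee
\be\label{c3}u_1+v_1\le w,\qquad u_2+v_2\le w,\qquad|v|\le w.\ee
Then $(\a_1,\a_2)$ is good.
\end{pro}

\begin{proof}
Set $\eta_1=\xi_1+\lambda\nu_1-c\nu_2$ and $\eta_2=\xi_2+\lambda\nu_2-c\nu_1$. By \eqref{xi},
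\be\label{eta}\eta_i^+=\tfrac12(u_1,\pm u_2,0),\qquad\eta_i^-=\tfrac12(v_1,\pm v_2,0).\ee
Define $\chi$ by $\chi^+=(0,0,\rho)$ and $\chi^-=0$. By the choice of $\rho$, both parts of $\eta_i\pm\chi$ have length $\frac12|v|$. So these four 2-vectors are simple, and
\be\label{etachi}\|\eta_i\pm\chi\|=|v|.\ee
For a unit simple 2-vector $\xi$, set
\be\begin{split}
\Phi_i(\xi)&=\tfrac12|\la\eta_i+\chi,\xi\ra|+\tfrac12|\la\eta_i-\chi,\xi\ra|=\max\{|\la\eta_i,\xi\ra|,|\la\chi,\xi\ra|\},\\
\Psi(\xi)&=c|\la\nu_1,\xi\ra|+c|\la\nu_2,\xi\ra|.
\end{split}\ee
These functions are even, so they can be evaluated on tangent planes.

Let $T_1,T_2$ span $D^1,D^2$. Apply \eqref{p1} to the maps $f_{\eta_i\pm\chi}$, and \eqref{p3} to the maps $f_{\nu_1}$ and $f_{\nu_2}$. By \eqref{jac} and \eqref{s} we get
\[\int_{T_i}\Phi_i\ge\pi\Phi_i(\xi_i)\ge\pi\la\eta_i,\xi_i\ra=\pi(1-cs),\qquad\int_{W_1\cup W_2}\Psi\ge2\pi cs.\]
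Since $T_i$ is the disjoint union of $W_i$ and $W_0$, the sum of these three inequalities is
\be\label{sum}2\pi\le\int_{W_1}(\Phi_1+\Psi)+\int_{W_2}(\Phi_2+\Psi)+\int_{W_0}(\Phi_1+\Phi_2).\ee
It remains to show that $\Phi_i+\Psi\le1$ and $\Phi_1+\Phi_2\le w$.

By \eqref{comass}, $\Phi_1+\Psi$ is at most the largest of the eight numbers $\|\eta_1\pm c\nu_1\pm c\nu_2\|$ and $\|\chi\pm c\nu_1\pm c\nu_2\|$, where the signs are independent. There are three cases.

1) We have $\eta_1\pm c\nu_1+c\nu_2=\xi_1+\mu\nu_1$ with $\mu=\mu_\pm$. Its norm is $\frac12|1+\mu|+\frac12|1-\mu|=1$.

2) We have $\eta_1\pm c\nu_1-c\nu_2=\xi_1+\mu\nu_1-2c\nu_2$ with $\mu=\mu_\pm$. Its two parts are $(1+\mu)\xi_1^+-2c\xi_2^+$ and $(1-\mu)\xi_1^-+2c\xi_2^-$. Their lengths are $\frac12\sqrt{X(\mu)}$ and $\frac12\sqrt{Y(\mu)}$, so the norm is at most 1 by \eqref{c1}.

3) The two parts of $\nu_1+\nu_2$ are $(\cos a,0,0)$ and $(-\cos b,0,0)$. Those of $\nu_1-\nu_2$ are $(0,\sin a,0)$ and $(0,-\sin b,0)$. So each number $\|\chi\pm c\nu_1\pm c\nu_2\|$ is one of the left-hand sides in \eqref{c2}.

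Thus $\Phi_1+\Psi\le1$. Exchanging the indices 1 and 2 changes none of these norms, so $\Phi_2+\Psi\le1$ too.

In the same way, $\Phi_1+\Phi_2$ is at most the largest of $\|\eta_1\pm\eta_2\|$, $\|\eta_i\pm\chi\|$ and $2\|\chi\|$. The $u_j$ and $v_j$ are nonnegative, so \eqref{eta} gives $\|\eta_1+\eta_2\|=u_1+v_1$ and $\|\eta_1-\eta_2\|=u_2+v_2$. Also $2\|\chi\|=2\rho\le|v|$. By \eqref{etachi} and \eqref{c3}, $\Phi_1+\Phi_2\le w$. Now \eqref{good} follows from \eqref{sum}.
\end{proof}

\subsection{Two good pairs of angles}

All the decimal numbers below are exact.

\begin{lem}\label{A}
The pair $(\frac\pi4,\frac\pi2)$ is good.
\end{lem}

\begin{proof}
Here $a=\frac\pi8$ and $b=\frac{3\pi}8$, so
\[\cos a=\sin b<0.9239,\qquad\sin a=\cos b<0.3827,\qquad\cos2a=-\cos2b=\tfrac1{\sqrt2}>0.7071.\]
We apply Proposition \ref{crit} with $c=0.568$ and $\lambda=0$, so that $\mu_\pm=\pm0.568$. Then
\[u_1=v_2=0.432\cos a<0.3992,\qquad u_2=v_1=1.568\sin a<0.6001.\]
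Hence $|u|=|v|$ and $\rho=0$. The three quantities in \eqref{c3} are at most $u_1+u_2<0.9993$. Both quantities in \eqref{c2} equal $c(\cos a+\sin a)<0.75$. Finally
\[\begin{split}
X(\mu_+)=Y(\mu_-)&=3.74912-3.562496/\sqrt2<1.231<1.11^2,\\
Y(\mu_+)=X(\mu_-)&=1.47712-0.981504/\sqrt2<0.784<0.89^2,
\end{split}\]
which gives \eqref{c1}.
\end{proof}

\begin{lem}\label{B}
The pair $(\a,\a)$ with $\cos\a=\sqrt2-1$ is good.
\end{lem}

\begin{proof}
Here $a=0$ and $b=\a$, so
\[0.4142<\cos b<0.4143,\qquad\sin b<0.911,\qquad\cos2b=5-4\sqrt2<-0.656.\]
We apply Proposition \ref{crit} with $c=0.48$ and $\lambda=-0.23$, so that $\mu_+=0.25$ and $\mu_-=-0.71$. Then
\[u=(0.29,0),\qquad0.708<v_1=1.71\cos b<0.709,\qquad v_2=0.75\sin b<0.684.\]
So $|u|\le|v|$ and $|v|^2<0.971<0.986^2$. Since also $u_1+v_1<0.999$, \eqref{c3} holds.

Next, $\rho^2<\frac14(0.971-0.0841)<0.222$. The two quantities in \eqref{c2} are therefore less than $\sqrt{0.4524}+0.2<0.88$ and $0.472+0.438=0.91$ respectively.

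Finally $\sqrt{X(\mu)}=|1+\mu-2c|$, and
\[\begin{array}{ll}
\sqrt{X(\mu_+)}=0.29,\quad&Y(\mu_+)=1.4841+1.44\cos2b<1,\\[3pt]
\sqrt{X(\mu_-)}=0.67,&Y(\mu_-)=3.8457+3.2832\cos2b<1.692<1.31^2,
\end{array}\]
which gives \eqref{c1}.
\end{proof}

\section{Argument of convexity}

We now keep the planes fixed and let the metric vary. Set $V=\R^2\times\R^2$, $V^1=\R^2\times\{0\}$ and $V^2=\{0\}\times\R^2$. Let $\mathcal U$ be the convex set of real $2\times2$ matrices of operator norm less than 1. Each $M\in\mathcal U$ defines a scalar product on $V$ by
\be\la(x,y),(x',y')\ra_M=x\cdot x'+y\cdot y'+x\cdot My'+x'\cdot My.\ee
Denote by $H^2_M$ the associated Hausdorff measure.

Write the singular values of $M$ as $\cos\a_1\ge\cos\a_2$, with $0<\a_1\le\a_2\le\frac\pi2$, and call $(\a_1,\a_2)$ the angles of $M$. The singular value decomposition gives orthonormal bases of $V^1$ and $V^2$ whose four vectors have the same Gram matrix as the four vectors \eqref{basis}. So there is a linear isometry from $(V,\la\cdot,\cdot\ra_M)$ to $\R^4$ which sends $V^1,V^2$ to two planes with characteristic angles $(\a_1,\a_2)$.

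The metric induced on each $V^i$ does not depend on $M$. Hence neither do the unit discs of $V^1$ and $V^2$, nor the class of sets that span them. The class of deformations of $V$ is also independent of $M$.

\begin{lem}\label{concave}
For every rectifiable set $S\subset V$, the function $M\mapsto H^2_M(S)$ is concave on $\mathcal U$.
\end{lem}

\begin{proof}
Let $G_M(x)$ be the Gram matrix, for $\la\cdot,\cdot\ra_M$, of a basis of $T_xS$ which is orthonormal for $\la\cdot,\cdot\ra_0$. It is positive definite, and is an affine function of $M$. The area formula gives
\[H^2_M(S)=\int_S\sqrt{\det G_M(x)}\,dH^2_0(x).\]
For a positive definite $2\times2$ matrix $G$, the inequality of arithmetic and geometric means shows that
\[\sqrt{\det G}=\min\{\tfrac12\operatorname{tr}(AG):A\mbox{ positive definite},\ \det A=1\}.\]
A minimum of linear functions is concave, so the integrand is concave in $M$.
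\end{proof}

\begin{pro}\label{convex}
Let $\mathcal G$ be the set of $M\in\mathcal U$ whose angles form a good pair. Let $\mathcal M$ be the set of $M\in\mathcal U$ such that the union of two planes with the angles of $M$ is minimal. Then $\mathcal G$ and $\mathcal M$ are convex.
\end{pro}

\begin{proof}
The set $\mathcal G$ is the intersection, over all $T_1,T_2$ that span the unit discs of $V^1,V^2$, of the sets
\[\{M\in\mathcal U:H^2_M(W_1)+H^2_M(W_2)+wH^2_M(W_0)\ge2\pi\}.\]
Each of them is convex by Lemma \ref{concave}.

Similarly, with $E=V^1\cup V^2$, the set $\mathcal M$ is the intersection over all deformations $\varphi$ of the sets
\[\{M\in\mathcal U:H^2_M(E\bs\varphi(E))\le H^2_M(\varphi(E)\bs E)\}.\]
The left-hand side does not depend on $M$, since it measures a subset of $E$. The right-hand side is concave, since $\varphi(E)\bs E$ is a Borel subset of the image of a bounded part of $E$, hence is rectifiable. So these sets are convex too.
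\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Set $c_j=\cos\a_j$. Whether $M\in\mathcal M$ depends only on the singular values of $M$. So $\mathcal M$ contains all the matrices $\operatorname{diag}(\pm c_1,\pm c_2)$ and $\operatorname{diag}(\pm c_2,\pm c_1)$. By Proposition \ref{convex} it contains their convex hull
\[\{\operatorname{diag}(x,y):\max(|x|,|y|)\le c_1,\ |x|+|y|\le c_1+c_2\}.\]
By \eqref{major}, this set contains $\operatorname{diag}(\cos\beta_1,\cos\beta_2)$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let us first check that each condition in \eqref{cond2} implies \eqref{cond}. For the second one this follows from $\cos\a_2\le\cos\a_1$. For the first one,
\[\sqrt2\cos\a_1+\cos\a_2\le\sqrt2\cos\a_1+\cos\Big(\frac{3\pi}4-\a_1\Big)=\frac{\cos\a_1+\sin\a_1}{\sqrt2}\le1.\]

Now assume \eqref{cond}, and set $c_j=\cos\a_j$. By Lemmas \ref{A} and \ref{B}, the convex set $\mathcal G$ contains
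\[M_1=\operatorname{diag}(\tfrac1{\sqrt2},0),\qquad-M_1,\qquad M_2=(\sqrt2-1)I,\]
and hence also $0$. We have
\be\operatorname{diag}(c_1,c_2)=\sqrt2(c_1-c_2)M_1+(\sqrt2+1)c_2M_2.\ee
The two coefficients are nonnegative, and their sum is $\sqrt2c_1+c_2\le1$. So $\operatorname{diag}(c_1,c_2)\in\mathcal G$, that is, $(\a_1,\a_2)$ is good.

Let $F=\varphi_1(D^1)\cup\varphi_2(D^2)$ be as in the theorem. By Lemma \ref{span}, $F$ contains sets $T_1,T_2$ that span $D^1,D^2$. By \eqref{good},
\be\label{final}H^2(F)\ge H^2(W_1)+H^2(W_2)+H^2(W_0)\ge2\pi+(1-w)H^2(W_0).\ee
This proves \eqref{discs}, so $P^1\cup P^2$ is minimal.

Suppose finally that $H^2(F)=2\pi$. By \eqref{final}, $W_0$ and $F\bs(T_1\cup T_2)$ are null sets, and $H^2(T_1)+H^2(T_2)=2\pi$. By \eqref{p1}, $H^2(T_i)\ge\int_{T_i}Jp^i\ge\pi$. Hence $H^2(T_i)=\pi$, and $Jp^i=1$ almost everywhere on $T_i$. This means that almost every tangent plane of $T_i$ is $P^i$.

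Fix unit vectors $e\in P^i$ and $e'\in(P^i)^\perp$. For each integer $k\ge0$, set $f_k(x)=p^i(x)+k(e'\cdot x)e$. This map is the identity on $P^i$, so $Jf_k=1$ almost everywhere on $T_i$, and \eqref{area} gives
\[H^2(T_i\cap f_k^{-1}(D^i))=\int_{D^i}\sharp(T_i\cap f_k^{-1}(z))\,dz\ge\pi=H^2(T_i).\]
So almost every $x\in T_i$ satisfies $f_k(x)\in D^i$ for all $k$, which forces $e'\cdot x=0$ and $p^i(x)\in D^i$. Letting $e'$ run over a basis of $(P^i)^\perp$, we see that almost all of $T_i$ lies in $D^i$. Both sets have measure $\pi$, so they agree up to a null set, and then so do $F$ and $D^1\cup D^2$.
\end{proof}

We end with unions of several planes. Here the tilts are chosen to cancel at the level of linear maps, and 2-vectors are not needed.

\begin{proof}[Proof of Theorem \ref{many}]
The last assertion of the theorem follows from the bound $|v_i\cdot v_j|\le\frac12\cos\a_1^{ij}\,(|v_i|^2+|v_j|^2)$.

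Assume \eqref{riesz}; in particular the planes meet pairwise only at $0$. Define $L:P^1\times\dots\times P^m\to\R^n$ by $L(v_1,\dots,v_m)=\sum_iv_i$. Its adjoint is $L^*=(p^1,\dots,p^m)$, and the eigenvalues of $\Gamma=L^*L$ lie in $[\frac34,\frac65]$. Define $q^j,r^j:\R^n\to P^j$ by
\be(q^1,\dots,q^m)=\Gamma^{-1}L^*,\qquad r^j=3p^j-2q^j.\ee
Since $\Gamma^{-1}L^*L$ is the identity, $q^j$ is the identity on $P^j$ and vanishes on the other planes. Hence $r^j$ is also the identity on $P^j$.

The operator $\Gamma^{-1/2}L^*$ has norm 1. So for every continuous function $h\ge0$,
\[\la h(\Gamma)L^*x,L^*x\ra\le\max_{3/4\le t\le6/5}\big(t\,h(t)\big)\,|x|^2.\]
We take for $h$ the functions $t^{-2}$, $(t^{-1}-1)^2$ and $(3-2t^{-1})^2+t^{-2}$. Then $t\,h(t)$ equals $t^{-1}$, $t-2+t^{-1}$ and $9t-12+5t^{-1}$ respectively. These functions are convex, so it is enough to evaluate them at $\frac34$ and $\frac65$. We obtain
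\be\label{q1}\sum_j|q^jx|^2\le\frac43|x|^2,\qquad\sum_j|q^jx-p^jx|^2\le\frac1{12}|x|^2,\ee
\be\label{q2}\frac13\sum_j\big(|r^jx|^2+|q^jx|^2\big)\le\frac{89}{90}|x|^2\le|x|^2.\ee

Fix $i$ and write $x=x'+x''$, with $x'\in P^i$ and $x''\perp P^i$. Set $y=q^ix''=q^ix''-p^ix''$. Then $q^ix=x'+y$, $r^ix=x'-2y$, and $q^jx=q^jx''$ for $j\ne i$. The terms in $x'\cdot y$ cancel in the following sum, and \eqref{q1} gives
\be\label{q3}\begin{split}
\frac13|r^ix|^2+\frac23\sum_j|q^jx|^2&=|x'|^2+\frac43|y|^2+\frac23\sum_j|q^jx''|^2\\
&\le|x'|^2+\Big(\frac19+\frac89\Big)|x''|^2=|x|^2.
\end{split}\ee

If $e,e'$ is an orthonormal basis of a plane $Q$, then $Jf(Q)\le\frac12(|f(e)|^2+|f(e')|^2)$ for every linear map $f$. So \eqref{q3} and \eqref{q2} imply that, on every plane,
\be\label{q4}\frac13Jr^i+\frac23\sum_jJq^j\le1,\qquad\frac13\sum_j(Jr^j+Jq^j)\le1.\ee

Now let the $\varphi_j$ be as in \eqref{discs}, and let $T_j\subset\varphi_j(D^j)$ span $D^j$, as in Lemma \ref{span}. Apply \eqref{p1} to $r^j$ with weight $\frac13$, apply \eqref{p2} to $q^j$ with weight $\frac23$, and sum over $j$. Since $T_j\subset W_j\cup W_0$, we get
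\[m\pi\le\sum_{i=1}^m\int_{W_i}\Big(\frac13Jr^i+\frac23\sum_jJq^j\Big)+\int_{W_0}\frac13\sum_j(Jr^j+Jq^j).\]
By \eqref{q4} the right-hand side is at most $H^2(\bigcup_jT_j)$. This proves \eqref{discs}, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al76} F.~J.~Almgren, Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints, \emph{Mem. Amer. Math. Soc.} 4 (1976), no.~165.

\bibitem{Br91} K.~Brakke, Minimal cones on hypercubes, \emph{J. Geom. Anal.} 1 (1991), 329--338.

\bibitem{Da09} G.~David, H\"older regularity of two-dimensional almost-minimal sets in $\R^n$, \emph{Ann. Fac. Sci. Toulouse Math.} 18 (2009), 65--246.

\bibitem{Da10} G.~David, $C^{1+\a}$-regularity for two-dimensional almost-minimal sets in $\R^n$, \emph{J. Geom. Anal.} 20 (2010), 837--954.

\bibitem{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

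\bibitem{HLZ} S.~Huang, X.~Liang and Z.~Zhang, On the Almgren minimality of products of simplex-skeleton cones, arXiv:2610.27845.

\bibitem{La94} G.~Lawlor, Pairs of planes which are not size-minimizing, \emph{Indiana Univ. Math. J.} 43 (1994), 651--661.

\bibitem{LM94} G.~Lawlor and F.~Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, \emph{Pacific J. Math.} 166 (1994), 55--83.

\bibitem{Li1} X.~Liang, Almgren-minimality of unions of two almost orthogonal planes in $\R^4$, arXiv:1103.1468.

\bibitem{Li3} X.~Liang, Almgren and topological minimality for the set $Y\times Y$, arXiv:1203.0564.

\bibitem{Li2} X.~Liang, On the topological minimality of unions of planes of arbitrary dimension, arXiv:1312.3489.

\bibitem{Li4} X.~Liang, Minimality for unions of 2-dimensional minimal cones with non-isolated singularities, arXiv:1808.09687.

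\bibitem{Mo84} F.~Morgan, Examples of unoriented area-minimizing surfaces, \emph{Trans. Amer. Math. Soc.} 283 (1984), 225--237.

\bibitem{Mo87} F.~Morgan, Calibrations modulo $\nu$, \emph{Adv. Math.} 64 (1987), 32--50.

\bibitem{Mo93} F.~Morgan, Soap films and mathematics, \emph{Proc. Sympos. Pure Math.} 54, Part 1 (1993), 375--380.

\bibitem{Ta} J.~Taylor, The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces, \emph{Ann. of Math.} 103 (1976), 489--539.

\end{thebibliography}

\end{document}
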